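\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Euler limit of the Landau equation up to vacuum]{Compressible Euler limit of the Landau equation\\ up to vacuum}
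\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compressible Euler limit of the Landau equation with Coulomb potential is known for smooth flows near a constant state of positive density. We prove it for $H^3$ flows with bounded entropy and arbitrary amplitude, on any compact subinterval of their lifespan, with constants that do not degenerate as the density tends to zero. Relative to the local density, the error is of the order of the Knudsen number $\eps$, provided the initial density is at least $\exp(-\kappa\eps^{-1/2})$. The density may also decay exponentially at infinity. We show that this threshold is sharp up to the value of $\kappa$. As a consequence, every such flow with vacuum, for instance with compact support, is the limit at rate $O(\eps)$ of non-negative solutions of the Landau equation. The proof uses the scale invariance of the Coulomb collision operator and a splitting of the solution into a thermal bulk and an exponentially small halo of fast particles.
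\end{abstract}

\subjclass[2020]{35Q84, 35Q20, 35Q31; 35B25}
\keywords{Landau equation, Coulomb potential, compressible Euler limit, vacuum, large data, energy estimates}

\maketitle
\tableofcontents

\section{Introduction}

The distribution $F(t,x,v)\geq0$, $x,v\in\R^3$, of particles undergoing Coulomb collisions obeys the Landau equation
\begin{equation}\label{landau}
\partial_tF+v\cdot\nabla_xF=\frac1\eps Q(F,F),
\end{equation}
where $\eps>0$ is the Knudsen number and
\begin{gather*}
Q(G,F)=\nabla_v\cdot\big(a[G]\nabla_vF-b[G]F\big)=a[G]:\nabla_v^2F+8\pi GF,\\
a[G]=\Phi*G,\qquad \Phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad b[G]=\nabla\cdot a[G]=-\frac{2z}{|z|^3}*G .
\end{gather*}
As $\eps\to0$, one expects $F$ to approach the local Maxwellian
\[
M=\frac{\rho}{(2\pi\theta)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2\theta}\Big),
\]
whose parameters solve the compressible Euler system
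\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_t\rho+\nabla_x\cdot(\rho u)=0,\\
&\partial_t(\rho u)+\nabla_x\cdot(\rho u\otimes u)+\nabla_x(\rho\theta)=0,\\
&\partial_t\big[\rho(3\theta+|u|^2)\big]+\nabla_x\cdot\big[\rho u(5\theta+|u|^2)\big]=0 .
\end{aligned}\right.
\end{equation}

For the Boltzmann equation with angular cutoff, this limit was proved by Nishida \cite{Nishida} for analytic data. Caflisch \cite{Caflisch} and Guo-Jang-Jiang \cite{GJJ} proved it by the Hilbert expansion around smooth flows without vacuum.

For \eqref{landau}, the first result for smooth flows in three dimensions is due to Duan-Yang-Yu \cite{DYY}. Given $T>0$, they take a solution of \eqref{euler} whose distance in $H^5$ to a constant state of positive density is small in terms of $T$. They show that the solution with datum $M(0)$ exists on $[0,T]$ and stays within $O(\eps)$ of $M$. Lei-Liu-Xiao-Zhao \cite{LLXZ} then justified the Hilbert expansion for flows without vacuum whose temperature is close to a constant. Duan-Li \cite{DL} treated the non-cutoff Boltzmann equation with polynomial tails around flows of small amplitude, and Ouyang-Wu-Xiao \cite{OWX} treated the relativistic Landau equation.

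Euler dynamics also appear at fixed Knudsen number. They drive the singularities constructed in \cite{BCGJVY} for very hard potentials, and they describe the large-time behavior of the small analytic solutions of Li \cite{Li}.

At the fluid level, neither smallness nor a positive density is needed. By Makino-Ukai-Kawashima \cite{MUK} and Chemin \cite{Chemin}, the system \eqref{euler} is locally well posed when $u$, $\sqrt\theta$ and the entropy lie in $H^3$ up to constants, whatever the vacuum set. This class contains gases of finite mass and gases with compact support. The limit theorems quoted above all use a positive lower bound on $\rho$, so they apply to no flow of finite mass.

In this paper we derive the flows of this class from \eqref{landau}. There are three results.
\begin{itemize}
\item Theorem \ref{thm1} gives the rate $O(\eps)$ for $H^3$ flows of any size. The error is measured relative to the local density, and the estimate is uniform down to densities $\exp(-\kappa\eps^{-1/2})$. It applies in particular to positive densities of finite mass, with the exact datum $M(0)$.
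\item Theorem \ref{thm2} shows that the relative estimate is false when the density drops to $\exp(-K\eps^{-1/2})$ with $K$ large.
\item Theorem \ref{thm3} gives the rate $O(\eps)$ for flows with an arbitrary vacuum set, after an exponentially small change of the datum.
\end{itemize}

Section \ref{sec2} introduces the decomposition of the solution, and Section \ref{sec3} states the results and explains the method. Section \ref{sec4} collects the basic estimates, and Section \ref{sec5} contains the estimates uniform in $\eps$. The theorems are proved in Section \ref{sec6}. The appendix solves the two linear problems on which the proof relies.

\medskip
\noindent{\it Notations.} We write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\mu(w)=(2\pi)^{-3/2}e^{-|w|^2/2}$. On fluid quantities, $\nabla$ means $\nabla_x$. The letter $\Omega$ denotes a cube of the unit lattice in $\R^3_x$. For $\gamma\in\mathbb N^6$, the symbol $\partial^\gamma$ is a derivative in $(x,v)$, and $Z^\gamma$ is the corresponding product of the operators $\partial_{x_i}$ and $\eps\partial_{w_i}$. We put $|Z^{\le k}g|=\sum_{|\gamma|\le k}|Z^\gamma g|$, and use the same convention for $\partial^{\le k}$ and for norms.

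\section{Bulk-halo decomposition}\label{sec2}

Write $\theta=c^2$ and $\rho=nc^3$. Thus $c$ is the thermal speed and $-\log n$ is the specific entropy up to a constant. With $D_t=\partial_t+u\cdot\nabla$, the system \eqref{euler} for $U=(\log n,u,c)$ becomes
\begin{equation}\label{euler2}
D_t\log n=0,\qquad D_tu+5c\nabla c+c^2\nabla\log n=0,\qquad D_tc+\tfrac13c\,\nabla\cdot u=0 .
\end{equation}
Vacuum corresponds to $c=0$, and there we set $M=0$. Where $c>0$, we use the normalized velocity $w=(v-u)/c$, so that $M=n\mu(w)$. We pass between the two velocity variables by
\[
G^\sharp(w)=G(u+cw),\qquad g^\flat(v)=g\Big(\frac{v-u}c\Big).
\]
Since $\Phi$ is homogeneous of degree $-1$,
\begin{equation}\label{scale}
a[G]^\sharp=c^2a[G^\sharp],\qquad b[G]^\sharp=c\,b[G^\sharp],\qquad Q(G,F)^\sharp=Q(G^\sharp,F^\sharp).
\end{equation}
In the variables $(t,x,w)$, free transport is the operator
\[
\cT=\partial_t+(u+cw)\cdot\nabla_x+E\cdot\nabla_w ,
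\]
where $E=-c^{-1}(D_tu+c\,w\cdot\nabla u)-c^{-1}(D_tc+c\,w\cdot\nabla c)w$. By \eqref{euler2},
\begin{equation}\label{E}
E=5\nabla c+c\nabla\log n-w\cdot\nabla u+\tfrac13(\nabla\cdot u)w-(w\cdot\nabla c)w .
\end{equation}
Neither \eqref{scale} nor \eqref{E} contains a negative power of $c$. From \eqref{E} we also get
\begin{equation}\label{S}
S:=\cT(n\mu)=n\mu\Big[(|w|^2-5)\,w\cdot\nabla c+\big(w\otimes w-\tfrac13|w|^2I\big):\nabla u\Big].
\end{equation}

Let $\langle g,h\rangle=\int gh\mu^{-1}dw$ and $Lg=Q(\mu,g)+Q(g,\mu)$. Let $P$ be the orthogonal projection onto $\ker L=\operatorname{span}\{\mu,w_i\mu,|w|^2\mu\}$, and put $g^\perp=g-Pg$. We call $g$ microscopic if $Pg=0$. The function $S$ is microscopic, and so is $Q(f,g)+Q(g,f)$ for all $f,g$.

We look for a solution with $F(0)=M(0)$ in the form
\begin{equation}\label{ansatz}
F=M+g^\flat+H .
\end{equation}
The \emph{bulk} $g(t,x,w)$ and the \emph{halo} $H(t,x,v)$ vanish at $t=0$ and solve
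\begin{align}
\cP g&:=\cT g-\frac n\eps Lg+\Lambda g=-S+\frac1\eps Q(g,g)+\frac1\eps Q(H^\sharp,n\mu+g)+\Xi H^\sharp,\label{bulk}\\
\cP_hH&:=(\partial_t+v\cdot\nabla_x)H-\frac1\eps Q(M,H)+\Xi^\flat H=\frac1\eps Q(g^\flat+H,H)+(\Lambda g)^\flat .\label{halo}
\end{align}
The rate $\Lambda\ge0$ moves fast particles from the bulk to the halo, and the rate $\Xi\ge0$ returns slow ones. Both are chosen in \eqref{rates}. By \eqref{scale}, the sum of the two equations is \eqref{landau}.

\section{Main results}\label{sec3}

\subsection{Compressible Euler limit}

\subsubsection{Smooth solutions for the Euler system}
Let $N\in\{3,4\}$. An \emph{$H^N$ flow} on $[0,T]$ is a bounded $C^1$ solution $U$ of \eqref{euler2} with $c\geq0$ and $\nabla U\in C([0,T];H^{N-1})$. Every $H^N$ solution of \eqref{euler} with $\inf\rho>0$ and $\inf\theta>0$ is such a flow.

To describe decay at infinity, we fix a smooth function $\ell(x)\ge0$ whose derivatives of every positive order are bounded. Examples are $\ell=0$, $\ell=m\log\jx$ and $\ell=m\jx$. The size of a flow is measured by a number $A\ge1$ such that
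\begin{equation}\label{A}
\|U(t)\|_{L^\infty}+\|\nabla U(t)\|_{H^{N-1}}+\|(1+\ell)^2\nabla U(t)\|_{H^2}\le A,\qquad 0\le t\le T .
\end{equation}

\begin{proposition}\label{prop}
Let $U_\infty$ be a constant, $U(0)-U_\infty\in H^N$ and $c(0)\ge0$. There is a unique local $H^N$ flow with this datum, and it continues as long as $\|U\|_{W^{1,\infty}}$ stays bounded. The left side of \eqref{A} is bounded in terms of its initial value, $T$, $\ell$ and $\sup_{t\le T}\|U(t)\|_{W^{1,\infty}}$.
\end{proposition}

\begin{proof}
As in \cite{MUK,Chemin}, put $\varpi=n^{1/5}c$. Then $V=(\log n,u,\varpi)$ solves the symmetric hyperbolic system
\begin{equation}\label{sym}
D_t\log n=0,\qquad \tfrac1{15}n^{2/5}D_tu+\tfrac13\varpi\nabla\varpi=0,\qquad D_t\varpi+\tfrac13\varpi\nabla\cdot u=0 .
\end{equation}
The unweighted statements are classical \cite{Kato}, \cite[Chapter 2]{Majda}. The function $(1+\ell)^2\nabla V$ solves a linear system with the same principal part. Its zero-order coefficients are bounded multipliers on $H^2$, so the linear $H^2$ estimate gives the weighted bound.
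\end{proof}

\subsubsection{Main result}
A \emph{solution} of \eqref{landau} is a distributional solution $F\in C([0,T];L^2_{\rm loc})$ with $\jv^4F\in L^\infty_{t,x}L^2_v$ and $\nabla_vF\in L^2_{\rm loc}([0,T]\times\R^6)$. Given a flow, fix $\beta>0$ and $\vartheta\in(0,\frac12)$ with
\begin{equation}\label{beta}
\beta(4\theta+|u|^2)\le1-2\vartheta\quad\text{on }[0,T]\times\R^3 .
\end{equation}
This is always possible. The \emph{relative error} is
\[
\cE(t,x)=c^{-3/2}\big\|\jw^4e^{\beta|v|^2}(F-M)\big\|_{L^2_v}.
\]
The factor $c^{3/2}$ is comparable to $\|M\|_{L^2_v}$. Where $c=0$, we set $\cE=0$ if $F(t,x,\cdot)=0$, and $\cE=\infty$ otherwise.

\begin{theorem}\label{thm1}
There are positive constants $\kappa,\eps_0,\eta_0,C$, depending only on $T,A,\beta,\vartheta,\ell$, with the following property. Let $0<\eps\le\eps_0$, and let $U$ be an $H^N$ flow satisfying \eqref{A}, \eqref{beta} and
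\begin{equation}\label{lower}
c(0,x)\ge\delta(x):=\exp\big(-\kappa\eps^{-1/2}-\ell(x)\big).
\end{equation}
Then \eqref{landau} has a solution $F\ge0$ on $[0,T]$ with $F(0)=M(0)$ and $F\in L^\infty_tH^2_{\rm loc}$. With $\mathfrak d=\sup_{t\le T}\|\nabla U(t)\|_{H^{N-1}}$, it satisfies
\begin{equation}\label{main}
\sup_{t\le T}\|\cE(t)\|_{L^2_x}\le C\mathfrak d\,\eps,\qquad \sup_{t\le T}\|\cE(t)\|_{L^\infty_x}\le C\mathfrak d\,\eps^{N/4}.
\end{equation}
If $\inf c(0)>0$, it is the only solution with this datum such that $\cE\le\eta_0$ and $e^{\beta|v|^2}(F-M)\in L^2_{t,x}H^1_v$.
\end{theorem}

\begin{remark}
For a fixed flow without vacuum, take $\ell=0$; then \eqref{lower} holds for all small $\eps$. Thus the smallness assumption of \cite{DYY} is removed, and $T$ may be any time below the lifespan. The regularity $H^5$ is lowered to $H^3$ for the rate $\eps$ in $L^2_x$, and to $H^4$ for the rate $\eps$ in $L^\infty_x$.

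In their regime, \cite{DYY} control more derivatives of $F$ and use the weight with $\beta=\frac14$. Condition \eqref{beta} misses this value by an amount comparable to the amplitude of the flow.
\end{remark}

\begin{remark}
Let $N=4$, and let $\rho^\eps,u^\eps,\theta^\eps$ be the density, velocity and temperature of $F$. Since $\jw^{-2}\in L^2$, the estimate \eqref{main} gives
\[
\Big|\frac{\rho^\eps}\rho-1\Big|+\frac{|u^\eps-u|}{\sqrt\theta}+\Big|\frac{\theta^\eps}\theta-1\Big|\le C\mathfrak d\,\eps\quad\text{on }[0,T]\times\R^3 .
\]
The factor $\mathfrak d$ also improves the acoustic limit. For fluctuations of amplitude $\alpha$ one has $\mathfrak d\le C\alpha$. Hence, for $\beta<\frac14$, the error $\eps/\alpha+\alpha$ of \cite{DYY} becomes $\eps+\alpha$, with no relation between $\eps$ and $\alpha$.
\end{remark}

\begin{remark}
The rate $\eps$ is optimal for every fixed flow with $S\not\equiv0$. Indeed, $G=(F-M)^\sharp$ solves $\cT G+S=\eps^{-1}(nLG+Q(G,G))$. If $\|\cE\|_{L^2_{t,x}}=o(\eps)$ along a sequence, every term other than $S$ tends to zero in distributions.
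\end{remark}

\subsection{Vacuum}
The lower bound \eqref{lower} cannot be removed, and the power $\eps^{-1/2}$ in it is sharp.

\begin{theorem}\label{thm2}
For all $T,A$ there are $K,\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, and let $U$ be a flow satisfying \eqref{A} with $\ell=0$. Suppose that there are points $x_0,x_1$ with
\[
|x_0-x_1|\le A,\qquad c(0,x_0)\ge A^{-1},\qquad c(0,x_1)\le\exp(-K\eps^{-1/2}).
\]
Then every solution $F\ge0$ with $F(0)=M(0)$ satisfies $\|\cE\|_{L^\infty((0,\eps^{1/4})\times\R^3)}>1$.
\end{theorem}

For flows with vacuum we therefore use the absolute error $\cE_1(t,x)=\int\jv^2|F-M|\,dv$.

\begin{theorem}\label{thm3}
Let $U$ be an $H^N$ flow on $[0,T]$ with $U(0)-U_\infty\in H^N$ for a constant $U_\infty$. No assumption is made on the set $\{\rho=0\}$. For all small $\eps$ there is a solution $F\ge0$ on $[0,T]$ such that
\[
\sup_{t\le T}\sup_\Omega\|\cE_1(t)\|_{L^2(\Omega)}\le C\eps,\qquad \sup_{t\le T}\|\cE_1(t)\|_{L^\infty_x}\le C\eps^{N/4}.
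\]
Its datum is a local Maxwellian with parameters within $C\exp(-\eps^{-1/3})$ of $U(0)$.

Suppose in addition that $c_\infty=0$ and $(1+\log\jx)^2\nabla U(0)\in H^2$, as is the case for compactly supported $U(0)$. Then $F$ can be chosen with finite mass and energy, and
\[
\sup_{t\le T}\iint\jv^2|F-M|\,dv\,dx\le C\eps .
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm3} changes the datum. We do not prove existence on $[0,T]$, or convergence in $L^1$, for the unchanged datum $M(0)$ when it contains vacuum. We do not determine the critical constant between $\kappa$ and $K$. Flows with a physical vacuum boundary are not covered, since $c$ is then only H\"older continuous.
\end{remark}

\subsection{Strategy of the proof}
The Coulomb collision frequency is $\rho\theta^{-3/2}/\eps=n/\eps$. It stays large near vacuum when the entropy is bounded, and \eqref{scale}--\eqref{E} express this fact. The homogeneity of the kernel is used in a related way in \cite{Li}, in the frame of free expansion. A second benefit of the variable $w$ is that $P$ does not depend on $x$, so space derivatives cost no power of $\eps$.

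In $L^2(\mu^{-1}dw)$, transport causes growth at rate $|w|^3$, while collisions damp at rate $\eps^{-1}|w|^{-1}$. Collisions dominate only for $|w|\le R$, where $R$ is a small multiple of $\eps^{-1/4}$. This is the scale of thermal runaway in plasma physics \cite{GI,SK}. Beyond it, $\Lambda$ hands the particles to the halo, which is estimated in the original variables.

The halo estimates lose powers of $1/c$. On the other hand, the source of the halo is exponentially small in $R^2$, and $\Xi$ acts only at speeds much smaller than $R$. So the loss is recovered if $\log(1/c)$ is at most a small multiple of $R^2$, which is condition \eqref{lower}. The splitting into two differently weighted unknowns goes back to Caflisch \cite{Caflisch}. The absorbing term $\Xi$ is of the kind used in \cite{GMM,DL}.

Conversely, particles with speed a large multiple of $\eps^{-1/4}$ cross a unit distance almost freely, and they fill the cold region. We prove this with a barrier carried along characteristics, in the spirit of the mass-spreading results \cite{HST,ST}.

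\section{Basic estimates}\label{sec4}

In Sections \ref{sec4}, \ref{sec5} and \ref{sec61} we assume the hypotheses of Theorem \ref{thm1}. Constants $C$ depend only on $T,A,\beta,\vartheta,\ell$. The number $\kappa$ is fixed in Lemma \ref{lem.bulk}, and $\eps$ is then taken small.

\subsection{Parameters and norms}
Along fluid trajectories, $\log c$ and $\ell$ change by at most $C$. Hence
\begin{equation}\label{c}
C^{-1}\delta\le c\le C,\qquad C^{-1}c\jw\le\jv\le C\jw .
\end{equation}
On each cube $\Omega$, the function $\delta$ is comparable to a constant, and we treat it as such. Set
\[
R(x)^2=\frac{240}\vartheta\log\frac1{\delta(x)},\qquad \nu=\frac{\jw^7}{\eps R^8},\qquad\Theta=\eps^{-4/9},\qquad\tau=\eps^{(4-N)/2}.
\]
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We choose
\begin{equation}\label{rates}
\Lambda=\nu\big(1-\chi(|w|^2/R^2)\big),\qquad\Xi=\eps^{-2}\chi(|w|^2/\Theta).
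\end{equation}
For small $\eps$ and $|\gamma|\le2$, we have $R\ge1$ and
\begin{equation}\label{par}
\eps R^4\le C\kappa^2(1+\ell)^2,\qquad\nu\le\jw^7,\qquad|Z^\gamma\nu|\le C\nu,\qquad|Z^\gamma\Lambda|\le C\nu\mathbf 1_{|w|\ge R}.
\end{equation}
We write $\oo$ for any quantity bounded by $C\eps^{-C}e^{C\Theta}\sup\delta$. Since $\Theta\ll\eps^{-1/2}$, it is smaller than every power of $\eps$.

For functions of $w$, put $\sigma=a[\mu]$ and
\begin{gather*}
\cN(h)^2=\int\big(\sigma\nabla h\cdot\nabla h+\jw^{-1}h^2\big)dw,\qquad|g|_4=\|\jw^4g\|_{L^2},\qquad|g|_\mu^2=\langle g,g\rangle,\\
|g|_\sigma=\cN(\mu^{-1/2}g),\qquad|g|_D^2=|g|_\mu^2+\eps^{-1}|g^\perp|_\sigma^2+|\nu^{1/2}g|_\mu^2 .
\end{gather*}
Note that $|g|_4\le C|g|_\mu$ and $|g|_\sigma\le C|g|_D$. Let $|\cdot|_*$ be dual to $|\cdot|_D$ with respect to $\langle\cdot,\cdot\rangle$. For $\bullet\in\{\mu,\sigma,D,*\}$, set
\[
\|g\|_{k,\bullet}^2=\sum_{|\gamma|\le k}\int|Z^\gamma g|_\bullet^2\,dx,\qquad\nn{g}_\bullet=\|g\|_{1,\bullet}+\tau\|g\|_{2,\bullet}.
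\]
The spaces for the bulk and its source have the norms
\[
\|g\|_X=\big\|\,\nn{g}_\mu\big\|_{L^\infty(0,T)}+\big\|\,\nn{g}_\sigma\big\|_{L^2(0,T)},\qquad\|J\|_Y=\big\|\,\nn{J}_*\big\|_{L^2(0,T)}.
\]

For the halo we use the weights
\[
\phi=\beta\Big(1+\vartheta-\frac{\vartheta t}{2T}\Big)|v|^2,\qquad\omega_j=e^{-\Theta t}\delta^{12(j-3)}\quad(0\le j\le2).
\]
By \eqref{beta}, $\phi\le\frac{1-\vartheta}4|w|^2+C\jw$. Therefore
\begin{equation}\label{gap}
\jw^{10}e^\phi\mu(w)^{1/2}\le Ce^{-\vartheta|w|^2/6},\qquad e^{-\vartheta R^2/6}=\delta^{40}.
\end{equation}
Put $|H|_\phi=\|e^\phi H\|_{L^2_v}$ and $\{H\}=c^{3/2}\cN((e^\phi H)^\sharp)$. Let $\{\cdot\}_*$ be dual to $\{\cdot\}$ with respect to $\int JHe^{2\phi}dv$. Define
\begin{gather*}
\sE=\sum_{|\gamma|\le2}\int\omega_{|\gamma|}^2|\partial^\gamma H|_\phi^2\,dx,\qquad\sD=\sum_{|\gamma|\le2}\int\omega_{|\gamma|}^2\{\partial^\gamma H\}^2dx,\\
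\|H\|_{X_h}^2=\|\sE\|_{L^\infty(0,T)}+\Theta\int_0^T\sD\,dt,\qquad\|J\|_{Y_h}^2=\frac1\Theta\sum_{|\gamma|\le2}\int_0^T\!\!\int\omega_{|\gamma|}^2\{\partial^\gamma J\}_*^2\,dx\,dt .
\end{gather*}
We write $\sE_\Omega$ and $\sD_\Omega$ when the $x$-integration is restricted to $\Omega$.

\subsection{Sobolev inequalities}
On $\R^3$ and on unit cubes, functions with values in a Hilbert space satisfy
\begin{equation}\label{sob}
\|h\|_{L^3}\le C\|h\|_{L^2}^{1/2}\|h\|_{H^1}^{1/2},\qquad\|h\|_{L^6}\le C\|h\|_{H^1},\qquad\|h\|_{L^\infty}\le C\|h\|_{H^1}^{1/2}\|h\|_{H^2}^{1/2}.
\end{equation}
These also hold for the $x$-dependent norm $|\cdot|_D$. To see this, apply them to $(g,\eps^{-1/2}g^\perp,\nu^{1/2}g)$ and use \eqref{par}.

\subsection{Estimates on collision terms}
We recall the following facts from \cite{DeL,Guo}. The matrix $\sigma(w)$ has an eigenvalue $\sigma_1$ comparable to $\jw^{-3}$ in the direction $w$, and a double eigenvalue $\sigma_2$ comparable to $\jw^{-1}$. The operator $L$ is symmetric for $\langle\cdot,\cdot\rangle$, and
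\begin{equation}\label{coer}
-\langle Lg,g\rangle\ge C^{-1}|g^\perp|_\sigma^2 .
\end{equation}

Since $\Phi(z)z=0$, we have $b[\mu]=-\sigma w$. Newton's theorem and the identity $\operatorname{tr}\Phi=2/|z|$ then give
\begin{equation}\label{eig}
\sigma_1=\frac{2\mathfrak m(|w|)}{|w|^3},\qquad\sigma_2\le\frac1{|w|},\qquad\text{where }\mathfrak m(r)=\int_{|z|<r}\mu\,dz .
\end{equation}
The next lemma is a version of the trilinear estimate of \cite{Guo} that covers both of our weights.

\begin{lemma}\label{lem.tri}
We have $a[|f|]\le C|f|_4\,\sigma$. If $\nabla\varphi=\lambda w+\zeta$ with constants $|\lambda|+|\zeta|\le C$, then
\begin{equation}\label{tri}
\Big|\int Q(f,e^{-\varphi}h_1)e^\varphi h_2\,dw\Big|\le C|f|_4\,\cN(h_1)\cN(h_2).
\end{equation}
In particular,
\begin{equation}\label{tri2}
|\langle Q(f,g),h\rangle|\le C|f|_4|g|_\sigma|h|_\sigma,\qquad\{Q(G,H)\}_*\le C|G^\sharp|_4\{H\}.
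\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality,
\[
\int|w-w_*|^{-1}\langle w_*\rangle^2|f(w_*)|\,dw_*\le C\jw^{-1}|f|_4 .
\]
This proves the first claim for $|w|\le1$. For $|w|\ge1$, split $\xi=\xi_\parallel+\xi_\perp$ relative to $w$. Since $\Phi(w-w_*)w=\Phi(w-w_*)w_*$,
\[
\Phi(w-w_*)\xi\cdot\xi\le\frac2{|w-w_*|}\Big(|\xi_\perp|^2+\frac{|w_*|^2}{|w|^2}|\xi_\parallel|^2\Big),
\]
and the first claim follows.

The integral in \eqref{tri} equals
\begin{equation}\label{weak}
-\int\big(a[f](\nabla h_1-h_1\nabla\varphi)-b[f]h_1\big)\cdot(\nabla h_2+h_2\nabla\varphi)\,dw .
\end{equation}
As $\sigma\nabla\varphi\cdot\nabla\varphi\le C\jw^{-1}$, the term with $a[f]$ has the required bound. Since $\sigma\ge C^{-1}\jw^{-3}I$, it remains to show that $\|\jw^{3/2}b[f]h_1\|_{L^2}\le C|f|_4\cN(h_1)$.

Split $b[f]=b_1+b_2$ according to $|w-w_*|\ge1$ or $|w-w_*|<1$. The Cauchy-Schwarz inequality gives $|b_1|\le C\jw^{-2}|f|_4$, which suffices for $b_1$. Young's inequality gives $\|\jw^4b_2\|_{L^3}\le C|f|_4$, because $|z|^{-2}\mathbf 1_{|z|<1}\in L^{6/5}$. We conclude by the Sobolev inequality $\|\jw^{-3/2}h_1\|_{L^6}\le C\cN(h_1)$.

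For \eqref{tri2}, take $\varphi=|w|^2/4$ and $\varphi=\phi^\sharp$, and use \eqref{scale}.
\end{proof}

\begin{lemma}\label{lem.gar}
Let $\varphi=\beta'|u+cw|^2$ with $0\le\beta'\le(1+\vartheta)\beta$. Then
\begin{equation}\label{gar}
\int Q(\mu,e^{-\varphi}h)e^\varphi h\,dw\le-\int\sigma\nabla h\cdot\nabla h\,dw+C\int\jw^{-3}h^2\,dw .
\end{equation}
Moreover, there is $\eta_0>0$ such that $|f|_4\le\eta_0$ implies
\begin{equation}\label{gar2}
\int Q(n\mu+f,e^{-\varphi}h)e^\varphi h\,dw\le-C^{-1}\cN(h)^2+C\|h\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weak} and $\nabla\cdot(\sigma w)=8\pi\mu$, the left side of \eqref{gar} is
\[
-\int\sigma\nabla h\cdot\nabla h\,dw+\int\big(\sigma\nabla\varphi\cdot(\nabla\varphi-w)+4\pi\mu\big)h^2\,dw .
\]
Here $\nabla\varphi=\lambda w+\zeta$ with $\lambda=2\beta'c^2$ and $|\zeta|^2=2\lambda\beta'|u|^2$. By \eqref{beta}, $\lambda+\beta'|u|^2\le1-\vartheta$. Let $|w|\ge2$ be so large that $\mathfrak m(|w|)\ge1-\vartheta/2$. Then \eqref{eig} gives
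\begin{align*}
\sigma\nabla\varphi\cdot(\nabla\varphi-w)&=-\lambda(1-\lambda)\sigma_1|w|^2+(2\lambda-1)\sigma_1w\cdot\zeta+\sigma\zeta\cdot\zeta\\
&\le-\frac{2\lambda}{|w|}\big(\mathfrak m-\lambda-\beta'|u|^2\big)+\frac{2\sqrt{2\lambda}}{|w|^2}\le-\frac{\vartheta\lambda}{|w|}+\frac{2\sqrt{2\lambda}}{|w|^2}\le\frac2{\vartheta|w|^3}.
\end{align*}
For the remaining $w$ this expression is bounded, which proves \eqref{gar}. Adding \eqref{tri} gives \eqref{gar2}.
\end{proof}

\subsection{Estimates on the change of variables}
The chain rule reads
\[
(\nabla_vG)^\sharp=c^{-1}\nabla_wG^\sharp,\qquad(\partial_{x_i}G)^\sharp=\partial_{x_i}G^\sharp-c^{-1}(\partial_{x_i}u+w\,\partial_{x_i}c)\cdot\nabla_wG^\sharp .
\]
Hence, pointwise and for $k\le2$,
\begin{align}
|\partial^{\le k}G|^\sharp&\le C(\eps c)^{-k}\jw^k\big(|Z^{\le k}G^\sharp|+\mathbf 1_{k=2}|\nabla^2U||Z^{\le1}G^\sharp|\big),\label{ch1}\\
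|Z^{\le k}G^\sharp|&\le C\jw^k\big(|\partial^{\le k}G|+\mathbf 1_{k=2}|\nabla^2U||\partial^{\le1}G|\big)^\sharp .\label{ch2}
\end{align}
For a triple $e=(e_0,e_1,e_2)$ of functions of $(t,x)$, put
\[
\|e\|_\Omega=\|e_0\|_{L^\infty(\Omega)}+\|e_1\|_{L^6(\Omega)}+\|e_2\|_{L^2(\Omega)},\qquad\mathfrak b(e)=\sup_{t,\Omega}\delta^2\|e\|_\Omega .
\]
We write $\mathfrak b(G)$ for $\mathfrak b(e)$ with $e_k=|(\partial^{\le k}G)^\sharp|_4$. From \eqref{ch1}, \eqref{sob} and $\|\nabla^2U\|_{L^3}\le C$, we obtain
\begin{equation}\label{bG}
\mathfrak b(M)\le C\eps^{-2},\qquad\mathfrak b(g^\flat)\le C\eps^{-3}\|g\|_X .
\end{equation}
By \eqref{c}, $\|\jw^6G^\sharp\|_{L^2_w}\le C\delta^{-8}|G|_\phi$. Together with \eqref{ch2}, this gives
\begin{equation}\label{bH}
\|e\|_\Omega\le C\delta^{-8}\omega_2^{-1}\sE_\Omega^{1/2}\le\oo\,\sE_\Omega^{1/2}\qquad\text{for }e_k=|(\partial^{\le k}H)^\sharp|_4+|Z^{\le k}H^\sharp|_4 .
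\end{equation}

The weights $\omega_j$ are chosen so that terms with a derivative on a coefficient are negligible in the halo equation.

\begin{lemma}\label{lem.low}
If $1\le k\le j\le2$ and $|\gamma|=j-k$, then
\[
\big\|\omega_je_k\{\partial^\gamma H\}\big\|_{L^2_x}\le C(\sup\delta)\,\mathfrak b(e)\,\sD^{1/2}.
\]
\end{lemma}

\begin{proof}
With $h=e^\phi H$, we have
\[
\{H\}^2=\int\big(c^2\sigma(w)\nabla_vh\cdot\nabla_vh+\jw^{-1}h^2\big)\,dv .
\]
By \eqref{scale} and Lemma \ref{lem.tri},
\[
c^2\sigma(w)=a[\mu^\flat](v)\le C\sigma(v),\qquad\sigma(v)=c^2a[\mu^\sharp](w)\le Cc^{-11/2}\,c^2\sigma(w).
\]
Let $\{H\}_0=\cN(e^\phi H)$, computed in the variable $v$. This norm does not depend on $x$, and we have shown that
\begin{equation}\label{equiv}
C^{-1}\delta^3\{H\}_0\le\{H\}\le C\{H\}_0 .
\end{equation}
Thus the derivatives of $H$ of order at most $i$, measured in $\{\cdot\}_0$, have $L^2(\Omega)$ norm at most $C\delta^{-3}\omega_i^{-1}\sD_\Omega^{1/2}$.

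Let $p=3$ if $k=1$, and $p=\infty$ if $k=2$. By \eqref{sob},
\[
\big\|\{\partial^\gamma H\}_0\big\|_{L^p(\Omega)}\le C\delta^{-3}(\omega_{j-1}\omega_j)^{-1/2}\sD_\Omega^{1/2}=C\delta^3\omega_j^{-1}\sD_\Omega^{1/2}.
\]
Apply H\"older's inequality with $\|e\|_\Omega\le\delta^{-2}\mathfrak b(e)$, then square and sum over $\Omega$.
\end{proof}

\section{A priori estimates}\label{sec5}

The computations in Lemmas \ref{lem.bulk} and \ref{lem.halo} are carried out on the approximations constructed in Section \ref{app}. That section also gives the existence statements.

\subsection{Estimate on the bulk}

\begin{lemma}\label{lem.bulk}
If $\kappa$ is small enough, the problem $\cP g=J$, $g(0)=g_{\rm in}$ has a solution that depends linearly on $(J,g_{\rm in})$ and satisfies
\[
\|g\|_X\le C\big(\nn{g_{\rm in}}_\mu+\|J\|_Y\big).
\]
\end{lemma}

\begin{proof}
Fix $k\le2$. We apply $Z^\gamma$, $|\gamma|\le k$, to the equation, pair it with $Z^\gamma g$, and integrate in $x$. In Leibniz' rule we write $\gamma=\gamma_1+\gamma_2$, where $\gamma_1\neq0$ falls on the coefficient.

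\medskip\noindent{\it Step 1. Coercivity.}
The function $\nu-\Lambda$ is supported in $|w|^2\le2R^2$, so it is at most $C\eps^{-1}\jw^{-1}$. It is also at most $\jw^7$. Using the first bound on $g^\perp$ and the second on $Pg$, we get
\[
|(\nu-\Lambda)^{1/2}g|_\mu\le C\eps^{-1/2}|g^\perp|_\sigma+C|g|_\mu .
\]
With \eqref{coer}, this yields
\begin{equation}\label{s1}
-\frac n\eps\langle Lg,g\rangle+\langle\Lambda g,g\rangle\ge C^{-1}|g|_D^2-C|g|_\mu^2 .
\end{equation}

\medskip\noindent{\it Step 2. Transport.}
Define
\[
\cR(g,h)=\int\big(\jw^3|g|+\jw^2|\nabla_wg|\big)|h|\,\mu^{-1}dw .
\]
Clearly $\cR(Pg,h)\le C|g|_\mu|h|_\mu$. Since $\sigma\ge C^{-1}\jw^{-3}I$,
\[
\cR(g^\perp,h)\le C|g^\perp|_\sigma|\jw^{7/2}h|_\mu\le C\eps R^4|g|_D|h|_D\le C\kappa^2(1+\ell)^2|g|_D|h|_D .
\]
Let $d_j=\sum_{1\le i\le j}|\nabla^iU|$. By \eqref{A}, the function $(1+\ell)^2d_j$ is bounded in $L^\infty$, $L^3$, $L^2$ for $j=1,2,3$ respectively. If $|\gamma'|+j\le k+1$, then \eqref{sob} allows us to estimate $Z^{\gamma'}g$ in $L^2_x$, $L^6_x$, $L^\infty_x$ respectively. Hence
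\begin{equation}\label{s2}
\int d_j\,\cR(Z^{\gamma'}g,Z^\gamma g)\,dx\le C\|g\|_{k,\mu}^2+C\kappa^2\|g\|_{k,D}^2 .
\end{equation}

For $h=Z^\gamma g$, integration by parts gives
\[
\int\langle\cT h,h\rangle\,dx=\frac12\frac d{dt}\|h\|_{0,\mu}^2-\frac12\iint\big(\nabla\cdot u+w\cdot\nabla c+\nabla_w\cdot E+E\cdot w\big)h^2\mu^{-1}dw\,dx .
\]
The last bracket is at most $Cd_1\jw^3$ in absolute value, so \eqref{s2} applies to it.

The commutator $[Z^\gamma,\cT]g$ is a sum of the terms $Z^{\gamma_1}E\cdot\nabla_wZ^{\gamma_2}g$ and $Z^{\gamma_1}(u+cw)\cdot\nabla_xZ^{\gamma_2}g$. Their coefficients satisfy
\[
|Z^{\gamma_1}E|\le Cd_{|\gamma_1|+1}\jw^2,\qquad|Z^{\gamma_1}(u+cw)|\le Cd_{|\gamma_1|}\jw+C\eps .
\]
So their contributions are also bounded by the right side of \eqref{s2}.

\medskip\noindent{\it Step 3. The other commutators.}
By \eqref{par}, the pairing of $(Z^{\gamma_1}\Lambda)Z^{\gamma_2}g$ with $h$ is at most $C|Z^{\gamma_2}g|_D|h|_D$. The collision operator produces the terms
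\[
\eps^{-1}Q\big(Z^{\gamma_1}(n\mu),Z^{\gamma_2}g\big)+\eps^{-1}Q\big(Z^{\gamma_2}g,Z^{\gamma_1}(n\mu)\big).
\]
If $Z^{\gamma_1}$ contains a velocity derivative, its factor $\eps$ cancels $\eps^{-1}$ and we use \eqref{tri2}. Otherwise the sum equals $\eps^{-1}(Z^{\gamma_1}n)LZ^{\gamma_2}g$, and we use
\[
|\langle Lf,h\rangle|=|\langle Lf^\perp,h^\perp\rangle|\le C\eps|f|_D|h|_D .
\]
This follows from \eqref{tri2} and $|f^\perp|_4\le C|f^\perp|_\sigma$. In both cases the pairing with $h$ is at most
\[
C\big(1+\mathbf 1_{|\gamma_1|=2}\,d_2\big)|Z^{\gamma_2}g|_D|h|_D .
\]
Since $d_2\in L^3$, all the terms of this step contribute at most $C\|g\|_{k-1,D}\|g\|_{k,D}$. They are absent for $k=0$.

\medskip\noindent{\it Step 4. Conclusion.}
Fix $\kappa$ so small that \eqref{s1} absorbs the terms $C\kappa^2\|g\|_{k,D}^2$. With $\|g\|_{-1,D}=0$, we obtain
\[
\frac d{dt}\|g\|_{k,\mu}^2+C^{-1}\|g\|_{k,D}^2\le C\big(\|g\|_{k,\mu}^2+\|g\|_{k-1,D}^2+\|J\|_{k,*}^2\big).
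\]
Gronwall's inequality and induction on $k$ give
\[
\sup_t\|g\|_{k,\mu}^2+\int_0^T\|g\|_{k,D}^2\,dt\le C\|g_{\rm in}\|_{k,\mu}^2+C\int_0^T\|J\|_{k,*}^2\,dt .
\]
Add the case $k=1$ to $\tau^2$ times the case $k=2$.
\end{proof}

\subsection{Estimate on the halo}

\begin{lemma}\label{lem.halo}
The problem $\cP_hH=J$, $H(0)=0$ has a solution that depends linearly on $J$ and satisfies $\|H\|_{X_h}\le C\|J\|_{Y_h}$.
\end{lemma}

\begin{proof}
Let $|\gamma|=j\le2$. We apply $\partial^\gamma$, multiply by $\omega_j^2e^{2\phi}\partial^\gamma H$, and integrate. The weight satisfies
\[
(\partial_t+v\cdot\nabla_x)\log(\omega_je^\phi)=-\Theta+12(3-j)\,v\cdot\nabla\ell-\frac{\beta\vartheta}{2T}|v|^2\le-\Theta+C .
\]
We apply \eqref{scale} and \eqref{gar} to $Q(M,\partial^\gamma H)$. The resulting error is controlled by
\[
C\eps^{-1}\jw^{-3}\le\Xi+C\eps^{-1}\Theta^{-3/2}=\Xi+C\eps^{-1/3}.
\]
Since $\eps^{-1/3}\ll\Theta\ll\eps^{-1}$, the terms $\cP_h\partial^\gamma H$ contribute in total at least
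\[
\frac12\frac{d\sE}{dt}+\frac\Theta4(\sE+\sD).
\]

The commutator with $v\cdot\nabla_x$ consists of derivatives of order $j$, and contributes at most $C\sE$. The other commutators are $\eps^{-1}Q(\partial^{\gamma_1}M,\partial^{\gamma_2}H)$ and $(\partial^{\gamma_1}\Xi^\flat)\partial^{\gamma_2}H$, with $k=|\gamma_1|\ge1$. By \eqref{tri2}, their $\{\cdot\}_*$ norms are at most $Ce_k\{\partial^{\gamma_2}H\}$, where
\[
e_k=\eps^{-1}|(\partial^{\le k}M)^\sharp|_4+\sup_v\jw|\partial^{\le k}\Xi^\flat| .
\]
By \eqref{ch1} and \eqref{bG}, $\mathfrak b(e)\le C\eps^{-C}$. So Lemma \ref{lem.low} bounds their contribution by $\oo\,\sD$. Altogether,
\[
\frac{d\sE}{dt}+\frac\Theta4\sD\le\frac C\Theta\sum_{|\gamma|\le2}\int\omega_{|\gamma|}^2\{\partial^\gamma J\}_*^2\,dx ,
\]
and we integrate in time.
\end{proof}

\subsection{Estimate on the correction term}
As in \cite{DYY}, we subtract the Chapman-Enskog correction. We mollify it in $x$, which saves one derivative.

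\begin{lemma}\label{lem.cor}
There is $g^0$ with $\cP g^0=-S$, $g^0(0)=0$ and $\|g^0\|_X\le C\mathfrak d\,\eps$.
\end{lemma}

\begin{proof}
By \eqref{S}, $S=n\,\mathsf s(w)\cdot\psi$, where $\psi=(\nabla c,\nabla u)$. Each entry of $\mathsf s$ is microscopic and is a polynomial times $\mu$. For such functions, every derivative of $L^{-1}\mathsf s$ is bounded by a constant times $\mu^{3/4}$. This is \cite[Lemma 6.1]{DY}, restated in \cite[Lemma 4.2]{DYY}.

Let $\psi_\eps$ be the mollification of $\psi$ in $x$ at scale $\eps^{1/2}$, and write $\nn{\psi}=\|\psi\|_{H^1}+\tau\|\psi\|_{H^2}$. By \eqref{euler2}, $\|\psi\|_{H^{N-1}}+\|\partial_t\psi\|_{H^{N-2}}\le C\mathfrak d$. For both values of $N$, it follows that
\[
\nn{\psi_\eps}+\nn{\nabla_{t,x}\psi_\eps}\le C\mathfrak d,\qquad\nn{\psi-\psi_\eps}\le C\mathfrak d\,\eps^{1/2}.
\]
Put $\overline G=\eps\,(L^{-1}\mathsf s)\cdot\psi_\eps$. Multiplication by $n,u,c$ and $\nabla U$ is bounded on $H^1$ and on $H^2$. Hence
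\[
\|\overline G\|_X+\nn{\overline G(0)}_\mu+\|(\cT+\Lambda)\overline G\|_Y\le C\mathfrak d\,\eps .
\]

If $J$ is microscopic, then $\langle J,h\rangle=\langle J,h^\perp\rangle$. So $|\mathsf s|_*\le C\eps^{1/2}$. Velocity derivatives in $Z^\gamma$ carry a factor $\eps$, so the same bound holds for $Z^\gamma\mathsf s$. Therefore $\|n\,\mathsf s\cdot(\psi_\eps-\psi)\|_Y\le C\mathfrak d\,\eps$.

Now use Lemma \ref{lem.bulk} to solve
\[
\cP r=-(\cT+\Lambda)\overline G+n\,\mathsf s\cdot(\psi_\eps-\psi),\qquad r(0)=-\overline G(0),
\]
and take $g^0=\overline G+r$.
\end{proof}

\subsection{Estimates on the coupling and nonlinear terms}

\begin{lemma}\label{lem.non}
For $f,g\in X$ and $G,H\in X_h$,
\begin{align}
\eps^{-1}\|Q(f,g)+Q(g,f)\|_Y&\le C\eps^{-3/4}\|f\|_X\|g\|_X,\label{n1}\\
\eps^{-1}\|Q(H^\sharp,n\mu)\|_Y+\|\Xi H^\sharp\|_Y&\le\oo\,\|H\|_{X_h},\label{n2}\\
\eps^{-1}\|Q(H^\sharp,g)\|_Y&\le\oo\,\|H\|_{X_h}\|g\|_X,\label{n3}\\
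\eps^{-1}\|Q(g^\flat+G,H)\|_{Y_h}&\le C\eps^{-5/6}\big(\|g\|_X+\|G\|_{X_h}\big)\|H\|_{X_h},\label{n4}\\
\|(\Lambda g)^\flat\|_{Y_h}&\le\oo\,\|g\|_X .\label{n5}
\end{align}
\end{lemma}

\begin{proof}
For $\bullet\in\{\mu,\sigma\}$, the inequalities \eqref{sob} give
\begin{equation}\label{tau}
\big\||g|_\bullet\big\|_{L^\infty_x}+\big\||Z^{\le1}g|_\bullet\big\|_{L^3_x}\le C\tau^{-1/2}\nn{g}_\bullet,\qquad\big\||Z^{\le1}g|_\bullet\big\|_{L^6_x}\le C\tau^{-1}\nn{g}_\bullet .
\end{equation}

\medskip\noindent{\it Proof of \eqref{n1}.}
The function $Q(f,g)+Q(g,f)$ is microscopic. By \eqref{tri2},
\[
|Q(f,g)+Q(g,f)|_*\le C\eps^{1/2}\big(|f|_\mu|g|_\sigma+|g|_\mu|f|_\sigma\big).
\]
Leibniz' rule preserves this symmetric form. If one factor carries no derivative, we estimate it in $L^\infty_x$. If each factor carries one derivative, we use $L^3_x\times L^6_x$; such terms have the weight $\tau$. By \eqref{tau}, the resulting constant is $C\eps^{-1/2}\tau^{-1/2}\le C\eps^{-3/4}$.

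\medskip\noindent{\it Proof of \eqref{n2} and \eqref{n3}.}
Let $B$ be $n\mu$ or $g$. Then
\[
|Q(Z^{\gamma_1}H^\sharp,Z^{\gamma_2}B)|_*\le C|Z^{\gamma_1}H^\sharp|_4|Z^{\gamma_2}B|_\sigma .
\]
On each cube we use \eqref{bH} for the first factor. We estimate the second in $L^2$, $L^3$ or $L^\infty$, according as $|\gamma_1|=0$, $1$ or $2$. These norms are at most $C$ for $B=n\mu$, and at most $C\|g\|_{2,\sigma}$ for $B=g$. Then we square and sum over the cubes.

For $\Xi H^\sharp$ we use \eqref{bH} again. Here $|Z^\gamma\Xi|\le C\eps^{-2}$, and $\mu^{-1/2}\le Ce^{\Theta/2}$ on the support of $\Xi$.

\medskip\noindent{\it Proof of \eqref{n4}.}
Let $G_1=g^\flat+G$. By \eqref{tri2} and Lemma \ref{lem.low},
\[
\eps^{-1}\|Q(G_1,H)\|_{Y_h}\le\frac C{\eps\Theta}\Big(\sup_{t,x}|G_1^\sharp|_4+(\sup\delta)\,\mathfrak b(G_1)\Big)\|H\|_{X_h}.
\]
By \eqref{tau}, \eqref{bG} and \eqref{bH}, the bracket is at most $C\eps^{-1/4}\|g\|_X+\oo\,\|G\|_{X_h}$. Finally, $\eps^{-5/4}\Theta^{-1}=\eps^{-29/36}\le\eps^{-5/6}$.

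\medskip\noindent{\it Proof of \eqref{n5}.}
We have $\{J\}_*\le C\|\jw^{1/2}(e^\phi J)^\sharp\|_{L^2_w}$ and $\omega_j\le\delta^{-36}$. Since $\Lambda$ is supported in $|w|\ge R$, the bounds \eqref{par}, \eqref{gap} and \eqref{ch1} give
\[
\omega_{|\gamma|}\{\partial^\gamma(\Lambda g)^\flat\}_*\le C\delta^{-36}(\eps\delta)^{-2}\delta^{40}\big(|Z^{\le2}g|_\mu+|\nabla^2U||Z^{\le1}g|_\mu\big).
\]
The $L^2_x$ norm of the right side is at most $\oo\,\|g\|_{2,\mu}$.
\end{proof}

\section{Proof of the main results}\label{sec6}

We use the following chain rule. Suppose that $G\in C([0,T];L^2_{\rm loc})$ and
\[
(\partial_t+v\cdot\nabla_x)G=\nabla_v\cdot J_1+J_0,\qquad\nabla_vG,\ J_0,\ J_1\in L^2_{\rm loc}.
\]
Then the equation may be tested with $G$ or its positive part $G_+$, multiplied by a smooth cutoff. This follows by mollifying first in $x$, which commutes with the transport, and then in $(t,v)$. The rule applies to solutions of \eqref{landau}, because $a[F]$ is bounded and $b[F]\in L^\infty_{t,x}L^6_v$.

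\subsection{Proof of Theorem \ref{thm1}}\label{sec61}

\noindent{\it Existence.}
We apply the solution operators of Lemmas \ref{lem.bulk} and \ref{lem.halo} to \eqref{bulk}--\eqref{halo}. It is then enough to solve
\[
z=z_0+\mathcal Kz+\mathcal B(z,z),\qquad z=(g,H)\in X\times X_h,\qquad z_0=(g^0,0),
\]
where $\mathcal K$ collects the linear terms and $\mathcal B$ the bilinear ones. By Lemmas \ref{lem.cor} and \ref{lem.non},
\[
\|z_0\|\le C\mathfrak d\,\eps,\qquad\|\mathcal K\|\le\oo,\qquad\|\mathcal B\|\le C\eps^{-5/6}.
\]
For small $\eps$, the right side is a contraction of the closed ball of radius $2\|z_0\|$. Let $(g,H)$ be its fixed point, and define $F$ by \eqref{ansatz}.

Both $g$ and $H$ lie in $L^\infty_tH^2_{\rm loc}$. So all terms of their equations are locally integrable, and the $C^1$ change of variables of Section \ref{sec2} is legitimate. Thus $F\in L^\infty_tH^2_{\rm loc}$ solves \eqref{landau} with datum $M(0)$. The equation then gives $F\in C([0,T];L^2_{\rm loc})$.

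By \eqref{c} and \eqref{gap},
\[
\cE\le C|g|_\mu+C\delta^{-6}|H|_\phi .
\]
On each cube the last term is at most $\oo\,\sE_\Omega^{1/2}$. Since $\eps\tau^{-1/2}=\eps^{N/4}$, the bounds \eqref{main} follow from \eqref{tau}. They hold for every $t$ by continuity and Fatou's lemma.

For later use, note that $\cN(e^\varphi h)\le C\cN(h)$ whenever $\varphi\le C$ is as in Lemma \ref{lem.tri}. With \eqref{sob} and \eqref{equiv}, this shows that
\begin{equation}\label{supN}
\sup_x\cN\big((e^{\beta'|v|^2}F)^\sharp\big)\in L^2(0,T),\qquad0\le\beta'\le\beta .
\end{equation}

\medskip\noindent{\it Non-negativity.}
Let $h=(-F)_+$. Then $h\le|F-M|$, so $\jv h\in L^\infty_tL^2_{x,v}$. We test the equation for $-F$ with $h$. The cutoff in $v$ is removed by \eqref{supN}. Since $|(F-M)^\sharp|_4\le\cE\le\eta_0$ for small $\eps$, we may apply \eqref{gar2} with $\varphi=0$. Removing the cutoff in $x$, we obtain
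\[
\|h(t)\|_{L^2}^2\le\frac C\eps\int_0^t\|h(s)\|_{L^2}^2\,ds .
\]
Hence $h=0$.

\medskip\noindent{\it Uniqueness.}
Let $\inf c>0$, and let $F'$ be a solution in the stated class, which contains $F$. The difference $G=F'-F$ solves
\[
\eps(\partial_t+v\cdot\nabla_x)G=Q(F',G)+Q(G,F).
\]
Put $h=e^{\beta|v|^2/2}G$ and test with $e^{\beta|v|^2}G$, removing the cutoffs as above. We apply \eqref{gar2} to the first term and \eqref{tri} to the second. Since $\inf c>0$, the norm $|G^\sharp|_4$ is bounded by a multiple of $\|h\|_{L^2_v}$. By Young's inequality and \eqref{supN},
\[
\|h(t)\|_{L^2}^2\le\int_0^tk(s)\|h(s)\|_{L^2}^2\,ds\qquad\text{with }k\in L^1(0,T).
\]
So $G=0$.\qed

\subsection{Proof of Theorem \ref{thm2}}
In this proof, constants depend only on $A$, and $K\ge1$. Suppose that $\cE\le1$ almost everywhere for $t<\eps^{1/4}$. Then $\|\jv^4F\|_{L^2_v}\le C$. By Lemma \ref{lem.tri} and the Cauchy-Schwarz inequality,
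\begin{equation}\label{up}
0\le a[F]\le C\jv^{-1}I,\qquad\int F\,dv\le Cc^3 .
\end{equation}

Choose $r\in(0,1]$, depending only on $A$, such that $c(0,x)\ge(2A)^{-1}$ for $|x-x_0|\le3r$. Let $s=K_1\eps^{-1/4}$, with $K_1>1$ to be chosen, and let $t_1=1/s$. Let $y$ be the position at time $t_1$ of the fluid particle starting at $x_1$, and put $\xi=y-x_0$. For small $\eps$ we have $|x_1-x_0|\ge3r$ and $|y-x_1|\le r$. Hence $2r\le|\xi|\le A+1$. By \eqref{euler2},
\begin{equation}\label{cold}
c(t_1,y)\le C\exp(-K\eps^{-1/2}).
\end{equation}

For $0\le t\le t_1$, define the barrier
\[
\underline F=m_0\Big(q-\frac{st}2\Big),\qquad q=1-\frac{|v/s-\xi|^2+|x-x_0-tv|^2}{r^2}.
\]
On $\{q>0\}$ we have $rs\le|v|\le(A+2)s$. So we can take $m_0=\exp(-C_1s^2)$ with $C_1$ such that $\underline F(0)\le M(0)$.

The function $q$ is constant along free trajectories, and $|\nabla_v^2q|\le Cs^{-2}$. By \eqref{up}, on $\{q>0\}$,
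\[
(\partial_t+v\cdot\nabla_x)\underline F-\frac1\eps a[F]:\nabla_v^2\underline F\le m_0\Big(-\frac s2+\frac C{\eps s^3}\Big).
\]
We fix $K_1$ so large that the right side is negative.

Let $h=(\underline F-F)_+$. Since $F\ge0$, the function $h$ is bounded and is supported in the compact set $\{q\ge0\}$. Also $h\le\underline F$ where $h>0$. Recall that $Q(F,\underline F)=a[F]:\nabla_v^2\underline F+8\pi F\underline F$. Testing the equation for $\underline F-F$ with $h$ therefore gives
\[
\frac\eps2\frac d{dt}\iint h^2\,dv\,dx\le\iint\big(-a[F]\nabla_vh\cdot\nabla_vh+4\pi Fh^2-8\pi F\underline Fh\big)\,dv\,dx\le0 .
\]
Thus $F\ge\underline F$ for $t\le t_1$.

For $(t,x)$ near $(t_1,y)$ and $|v/s-\xi|\le r/4$, we have $q\ge\frac34$. Consequently, for almost all such $(t,x)$ with $t<t_1$,
\[
\int F\,dv\ge C^{-1}\exp\big(-C_1K_1^2\eps^{-1/2}\big).
\]
On the other hand, \eqref{up}, \eqref{cold} and the continuity of $c$ bound this integral by $C\exp(-3K\eps^{-1/2})$ near $(t_1,y)$. For $K\ge C_1K_1^2$ and small $\eps$, this is a contradiction.\qed

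\subsection{Proof of Theorem \ref{thm3}}
Take $\ell=0$ for the first statement and $\ell=2\log\jx$ for the second. Let $\eta=\exp(-\eps^{-1/3})$ and $\Gamma=(0,0,e^{-\ell})$. Write \eqref{sym} as $\partial_tV+\sum_jA_j(V)\partial_jV=0$. Let $V^\eta$ be the solution with datum $V(0)+\eta\Gamma$, and let $U^\eta$ be the corresponding flow.

The difference $W=V^\eta-V-\eta\Gamma$ vanishes initially and solves
\[
\partial_tW+\sum_jA_j(V^\eta)\partial_jW=-\sum_j\big(A_j(V^\eta)-A_j(V)\big)\partial_jV-\eta\sum_jA_j(V^\eta)\partial_j\Gamma .
\]
As long as $\|W\|_{W^{1,\infty}}\le1$, the right side is at most $C(\eta+\|W\|_{L^2})$ in $L^2$. The energy estimate then gives $\|W\|_{L^2}\le C\eta$. On the same time interval, Proposition \ref{prop} gives \eqref{A} for $U^\eta$ with $A$ independent of $\eta$. In particular $\|W\|_{H^3}\le C$, and interpolation yields
\[
\|W\|_{W^{1,\infty}}\le C\eta^{1/6}.
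\]
By continuity, $U^\eta$ exists on $[0,T]$ and obeys these bounds when $\eps$ is small.

We may therefore choose $\beta$ and $\vartheta$, and then $\kappa$, independently of $\eta$. Since $c^\eta(0)\ge C^{-1}\eta e^{-\ell}$, the condition \eqref{lower} holds for small $\eps$. Let $F$ be the solution that Theorem \ref{thm1} associates with $U^\eta$, and let $\cE^\eta$ be its error relative to that flow.

The derivative of $M$ with respect to $U$ satisfies $\|\jv^2\partial_UM\|_{L^1_v}\le Cc^2$. Hence
\[
\cE_1\le C(c^\eta)^3\cE^\eta+C(c+c^\eta)^2\big(|W|+\eta e^{-\ell}\big).
\]
The first statement now follows from \eqref{main}. Under the additional assumptions, $c$, $c^\eta$ and $e^{-\ell}$ are bounded in $L^2\cap L^\infty$. The Cauchy-Schwarz inequality then gives $\|\cE_1\|_{L^1_x}\le C\eps$. Since $M$ has finite mass and energy, so does $F$.\qed

\section{Appendix}\label{app}

We construct the solutions in Lemmas \ref{lem.bulk} and \ref{lem.halo} by Grad's moment method \cite{Grad}. Let $(y,\mathsf m)=(w,\mu)$ for the bulk, and $(y,\mathsf m)=(v,e^{-2\phi})$ for the halo. We look for $f_m=p_m\mathsf m$, where $p_m$ is a polynomial in $y$ of degree at most $m$ with coefficients depending on $(t,x)$. We require that the residual of the equation, and the error in the initial datum, have vanishing moments in $y$ up to order $m$.

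\medskip\noindent{\it Solvability.}
In a basis that is orthonormal in $L^2(\mathsf m^{-1}dy)$, these conditions form a finite linear symmetric hyperbolic system. Its principal coefficients are bounded and have gradients in $H^2$. Its zero-order coefficients are sums of functions in $H^2$, smooth functions of $(t,U)$, and smooth functions of $x$ that are bounded with all their derivatives. For the halo, this is seen by writing the integrals that contain $M$ and $\Xi^\flat$ in the variable $w$.

The system is therefore well posed in $H^j$, $j\le2$, and the usual energy identities hold \cite{Kato}. The same is true after conjugation by a power of $\delta$. In particular, the coefficients of $\omega_jf_m$ lie in $C([0,T];H^j)$ for the halo.

\medskip\noindent{\it Uniform bounds.}
Let $\mathcal D$ be one of the derivatives $Z^\gamma$ or $\partial^\gamma$, and suppose that it contains $i$ velocity derivatives. Then $\mathcal Df_m/\mathsf m$ is a polynomial of degree at most $m+i$. After $i$ integrations by parts, $\mathcal D$ applied to the residual has vanishing moments up to order $m+i$. So it is orthogonal to $\mathcal Df_m$ in $L^2(\mathsf m^{-1}dy)$. For the same reason, $\mathcal Df_m(0)$ is an orthogonal projection of $\mathcal D$ applied to the datum. The estimates of Lemmas \ref{lem.bulk} and \ref{lem.halo} thus hold for $f_m$, uniformly in $m$.

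\medskip\noindent{\it Passage to the limit.}
The maps from the data to $f_m$ are linear and uniformly bounded, and the data spaces are separable. By a diagonal argument, one subsequence converges weakly-$*$ for all data. The limit depends linearly on the data and satisfies the same bound.

Test the weak formulation for the limit, including the initial condition, with a function in $C_c^\infty([0,T)\times\R^3_x)$. The residual is a Gaussian in $y$ times a tempered distribution, and all its moments vanish. Its Fourier transform is entire and vanishes to infinite order at the origin, so the residual is zero. This completes the proofs of both lemmas.

\end{document}
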